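\documentclass{amsart}
\usepackage{palatino}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.1cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ch{\operatorname{ch}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathscr{O}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}

\begin{document}
\title{The rank of Ulrich bundles on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an infinite field, every embedded abelian variety of dimension $g$ has an Ulrich bundle of rank $g^{O(g)}$. We show also that this is optimal, up to the constant in the exponent.
\end{abstract}
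\maketitle

Let $X\subset\P^N$ be a smooth projective variety of dimension $g$ over a field $k$. A nonzero vector bundle $E$ on $X$ is an \emph{Ulrich bundle} if the twists $E(-1),\ldots,E(-g)$ have no cohomology. Equivalently, the direct image of $E$ under a finite linear projection to $\P^g$ is trivial \cite{ES1}. If $E$ has rank $r$, it follows that $\chi(E(t))=r\deg(X)\binom{t+g}{g}$.

Eisenbud and Schreyer asked whether such a bundle always exists, and what its smallest rank is. Existence can fail \cite{A}. For an abelian surface over an algebraically closed field, Beauville constructed an Ulrich bundle of rank $2$ \cite{B}. Recently Coskun and Nuer obtained Ulrich bundles for all large multiples of a polarization (we quote their result from the introduction of \cite{BMM}); by direct image under an isogeny, this gives existence on complex abelian varieties. In this note we determine, up to a constant in the exponent, the rank needed for abelian varieties over arbitrary infinite fields:

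\begin{thm*}
Let $g\geq 2$.

$a)$ Every abelian variety $X\subset\P^N$ of dimension $g$ over an infinite field $k$ has an Ulrich bundle, defined over $k$, of rank at most $(20g)^{50g}$.

$b)$ There is an abelian variety $X\subset \P^N$ of dimension $g$, over a field containing $\CC$, on which the rank $r$ of every Ulrich bundle satisfies $\log r\geq g\log g-O(g\log\log g)$ as $g\to\infty$.

$c)$ There is a complex abelian variety $X\subset\P^N$ of dimension $g$ such that, for every Ulrich bundle of rank $r$ on $X$, the integer $(g+1)r$ is divisible by all primes $p\leq g$. In particular $\log r\geq (1-o(1))g$.
\end{thm*}

Thus the best bound valid for all infinite fields and all embeddings lies between $g^{(1-o(1))g}$ and $g^{(50+o(1))g}$. We have not tried to optimize the constants, which for $g=2$ are very far from the value in \cite{B}. The field in $b)$ is not algebraically closed: over $\CC$ we prove only the exponential lower bound $c)$.

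For $a)$ we use line bundles coming from the covering $(\P^1)^g\to\P^g$, as in \cite{ES2}. They are not Ulrich, but the kernel of a suitable matrix between them is. For $b)$ we use a degeneration of Mumford \cite{M2} with many parameters; the idea that such degenerations restrict algebraic classes is due to Engel, de Gaay Fortman and Schreieder \cite{EGS}. Bounding the rank by integrality conditions goes back to \cite{ES1}; see \cite{LT} and \cite{O} for recent work.

\medskip
We start with $a)$, and with a combinatorial lemma. Let $I(n)$ be the set of integers in $[0,n]$ if $n\geq0$, and in $[n+1,-1]$ if $n\leq-2$. For $c\in\Z^g$ put $I(c)=\prod I(c_l)$. The monomials $z^u$, $u\in I(c)$, form a basis of $H^*((\P^1)^g,\O(c))$. A section of $\O(c'-c)$ acts by multiplication, followed by deletion of the monomials outside $I(c')$.

\begin{lem}\label{box}
Let $0\leq\varepsilon<1$ and $c,c'\in\Z^g$. Assume, for each $l$, that $c_l,c'_l$ are both $\geq0$ or both $\leq-2$, and that $c'_l-c_l\geq\varepsilon\max(|I(c_l)|,|I(c'_l)|)$. Let $\Omega\subset I(c)$ have density $x$, and let $x^+$ be the density in $I(c')$ of
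$\Omega^+=I(c')\cap\bigl(\Omega+I(c'-c)\bigr)$. Then
\[x^+\geq x+\frac{\varepsilon}{g}\,x(1-x)\ .\]
If $c_1\geq 0$ and $\Omega$ meets a proportion $y$ of the lines of $I(c)$ parallel to the first axis, then $x^+\geq x+\varepsilon(y-x)$.
\end{lem}

\pr Consider first one variable, and put $e=c'-c$. If $c\geq0$ and $\Omega\neq\varnothing$, we have $|\Omega^+|\geq|\Omega|+e$, hence $x^+\geq x+\varepsilon(1-x)$. If $c\leq-2$ and $\Xi=I(c')\smallsetminus\Omega^+$ is nonempty, then $\Xi-I(e)\subset I(c)\smallsetminus\Omega$; this gives $|\Omega^+|\geq|\Omega|$, hence $x^+\geq(1+\varepsilon)x$. In all cases $x^+\geq x+\varepsilon x(1-x)$.

In general $\Omega^+$ is obtained by performing this operation in each variable successively, in any order, and no step lowers the density. Starting with the first variable gives the last assertion. Starting with the $l$-th gives $x^+\geq x+\varepsilon v_l$, where $v_l$ is the average variance of the characteristic function of $\Omega$ on the lines parallel to the $l$-th axis. Finally $\sum v_l\geq x(1-x)$, by subadditivity of the variance on a product (the Efron--Stein inequality).\qed

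\medskip
We fix the constants
\[w=10^5g^5,\qquad d=100\,gw,\qquad m=1000\,gd,\qquad \varepsilon=\frac{d}{2gm}=\frac{1}{2000\,g^2},\qquad\delta=\frac{\varepsilon}{6g}\ .\]
For $c\in\Z^g$ and $t\in\Z$ we write $c+t$ for $(c_1+t,\ldots,c_g+t)$.

Assume for the moment that $k$ is algebraically closed. Let $H$ be a very ample line bundle on the abelian variety $X$, of degree $D$, and let $\pi:X\to\P^g$ be given by $g+1$ general sections of $H$. Let $Z=(\P^1)^g$, let $\sigma:Z\to\operatorname{Sym}^g\P^1=\P^g$ be the quotient map, and put $Y=X\times_{\P^g}Z$. Then $Y$ is finite and flat of degree $g!$ over $X$. We denote by $\O_Y(c)$ the pull back of $\O_Z(c)$; that of $H$ is $\O_Y(1,\ldots,1)$. The inverse image $C\subset Y$ of $\P^1\times\{(0,\ldots,0)\}$ is isomorphic to the intersection of $g-1$ general members of $|H|$, so it is an integral curve. The bundle $\pi_*H^{g+1}$ is $0$-regular, hence globally generated.

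Let $\alpha$ be a nontrivial element of $\Pic^{\mathrm o}(X)$. Then $\alpha$ has no cohomology, and its twists by powers of $H$ have no intermediate cohomology (cf.\ \cite{MB}). By Horrocks' criterion,
\[\pi_*\alpha=\bigoplus_{\gamma=1}^D\O_{\P^g}(-j_\gamma)\qquad\mbox{with }\ 1\leq j_\gamma\leq g\ .\]
Put $V(c)=H^*(Y,\alpha\otimes\O_Y(c))$. If all $|c_l|>g$, this space lies in a single degree, the number of negative $c_l$. It has a basis $e_\gamma z^u$, with $1\leq\gamma\leq D$ and $u\in I(c-j_\gamma)$.

\begin{lem}\label{ss}
Let $a,b\in\Z^g$, not all $b_l$ being negative. Assume, for each $l$, that $a_l$ and $b_l$ have the same sign, that their absolute values lie in $[w,gm-g]$, and that $a_l-b_l\geq d$. Let $W$ be a subspace of $V(b)$, and $W''=H^0(Y,\O_Y(a-b))\cdot W\subset V(a)$. Then
\[\frac{\dim W''}{\dim V(a)}\geq\frac{\dim W}{\dim V(b)}\ .\]
\end{lem}

\pr By symmetry we may assume $b_1>0$. Put $b'=b+(g+1)$ and $W'=H^0(Y,\O_Y(b'-b))\cdot W$. Write $u=(u_1,\bar u)$ and $z=(z_1,\bar z)$, and order the exponents $\bar u\in\Z^{g-1}$ lexicographically.

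A nonzero element of $W$ has the form $\bar z^{\bar u}v+(\mbox{higher terms in }\bar z)$, where $v$ is a nonzero section of $(\alpha\otimes H^{b_1})_{|C}$. Let $\Sigma$ be the finite set of exponents $\bar u$ which occur in this way. For each of them choose one such element, with coefficient $v_{\bar u}$. Since $C$ is integral, we can choose the coordinate $z_1$ so that no $v_{\bar u}$ vanishes at a point of $C$ above $z_1=0$.

Now order the $e_\gamma z^u$ by $\bar u$, then by $u_1$, then by $\gamma$. Let $\Omega_\gamma\subset I(b-j_\gamma)$ be the set of $u$ such that $e_\gamma z^u$ is the lowest term of an element of $W$; thus $\dim W=\sum|\Omega_\gamma|$. Define $\Omega'_\gamma$ and $\Omega''_\gamma$ similarly from $W'$ and $W''$. Let $x_\gamma,x'_\gamma,x''_\gamma$ be the densities of these sets in their respective boxes. Multiplication by a monomial preserves the order, so Lemma \ref{box} gives
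\begin{equation}\label{e1}
x'_\gamma\geq x_\gamma\ ,\qquad x''_\gamma\geq x_\gamma+\frac{\varepsilon}{g}\,x_\gamma(1-x_\gamma)\ .
\end{equation}

We compare the different indices $\gamma$ using the sections of $H^{g+1}$. Let $B\subset\Z^{g-1}$ be the intersection of the projections of all the boxes $I(b-j_\gamma)$ and $I(b'-j_\gamma)$. Their $l$-th sides are nested intervals, with cardinality within $g+1$ of $|b_l|$. Hence $B$ has density at least $1-2g^2/w>0.99$ in each projection. We claim that
\begin{equation}\label{e2}
(0,\bar u)\in\Omega'_\gamma\quad\mbox{ for all }\bar u\in\Sigma\cap B\mbox{ and all }\gamma\ .
\end{equation}
Indeed a section $s$ of $H^{g+1}$ acts on $\sigma^*\pi_*\alpha$ by a matrix of polynomials $s(z)$. Multiply by $s$ the element chosen for $\bar u$. The product has no term with exponent lower than $(0,\bar u)$. Its coefficient at $(0,\bar u)$ is $s(0)v_{\bar u}(0)\in k^D$, no component being deleted since $\bar u\in B$. Now $v_{\bar u}(0)$ generates $\alpha$ on the finite scheme $\pi^{-1}(\sigma(0))$, and $\pi_*H^{g+1}$ is globally generated. So this coefficient takes all values in $k^D$, which proves \eqref{e2}.

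If all $x_\gamma\leq\frac12$, then \eqref{e1} gives
\begin{equation}\label{e3}
x''_\gamma\geq(1+\delta)x_\gamma\quad\mbox{for all }\gamma\ .
\end{equation}
Suppose instead that one of the $x_\gamma$ exceeds $\frac12$. Then $|\Sigma\cap B|\geq0.49\,|B|$, so by \eqref{e2} every $\Omega'_\gamma$ meets at least one third of the lines parallel to the first axis. Since $a_l-b'_l\geq d/2$, Lemma \ref{box} gives $x''_\gamma\geq(1-\varepsilon)x_\gamma+\varepsilon/3$. Using this when $x_\gamma\leq\frac16$, and \eqref{e1} otherwise, we get
\begin{equation}\label{e4}
1-x''_\gamma\leq(1-\delta)(1-x_\gamma)\quad\mbox{for all }\gamma\ .
\end{equation}

The two ratios in the lemma are the averages of the $x''_\gamma$ and of the $x_\gamma$, with respective weights $|I(a-j_\gamma)|/\dim V(a)$ and $|I(b-j_\gamma)|/\dim V(b)$. All these weights lie between $(1-g^2/w)/D$ and $(1-g^2/w)^{-1}/D$. As $g^2/w\leq\delta/3$, the quotient of any two is at most $1+\delta$. Hence either of \eqref{e3}, \eqref{e4} implies the lemma.\qed

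\medskip
From now on we take the vectors $a,b^0,\ldots,b^g\in\Z^g$ defined by
\[a_l=lm+2d\ ,\qquad b^s_l=lm+w\ \mbox{ for }l\neq s\ ,\qquad b^s_s=sm+d\ .\]
For $1\leq i\leq g$ and $0\leq s\leq g$, the pair $(a-im,\,b^s-im)$ satisfies the hypotheses of Lemma \ref{ss}.

\begin{lem}\label{num}
Put $\mu=(d-w)m^{g-1}(g!)^2$. There are positive integers $\mu_0,\ldots,\mu_g$, depending only on $g$, such that $\sum\mu_s=3g\mu$ and
\[\sum_s\mu_s\dim V(b^s-im)=\mu\dim V(a-im)\qquad\mbox{for }1\leq i\leq g\ .\]
\end{lem}

\pr On polynomials of degree $\leq g$, consider the operator $(AP)(t)=\frac1D\sum_\gamma P(t+1-j_\gamma)$. If $P_c=\prod(t+c_l)$, we have $\chi(\alpha\otimes\O_Y(c+t))=D\cdot AP_c(t)$. For $G=t(t+1)\cdots(t+g-1)$, Riemann--Roch on $X$ gives $AG=t^g$. Differentiating, we find $A^{-1}t^j=\frac{j!}{g!}G^{(g-j)}$. Thus $A$ depends only on $g$, and $g!A^{-1}$ preserves integer coefficients.

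Let $T_i$ and $M_{is}$ be the quotients of $AP_a(-im)$ and $AP_{b^s}(-im)$ by $\prod_{l\neq i}\bigl((l-i)m\bigr)$. Since $2d/m=1/(500g)$ and $g/w\leq10^{-5}$, the numbers $T_i$, $M_{ii}$ and $M_{is}$ $(s\neq i)$ are within $1\%$ of $2d$, $d$ and $w$ respectively. We want to solve $\sum_s M_{is}\lambda_s=T_i$ with $\sum\lambda_s=3g$. Eliminating $\lambda_0$, this becomes
\[\sum_{s=1}^g\frac{M_{is}-M_{i0}}{d}\,\lambda_s=\frac{T_i-3gM_{i0}}{d}\qquad(1\leq i\leq g)\ .\]
The matrix differs from the identity by at most $0.02$ in the $\ell^\infty$ operator norm, and the right hand sides are within $0.06$ of $2$. So there is a unique solution, with $1<\lambda_s<3$ for $s\geq1$, and therefore $\lambda_0>0$.

Put $R=\sum\lambda_sP_{b^s}$. The polynomial $A(R-P_a)$ vanishes at $-m,\ldots,-gm$, so it equals $(3g-1)\prod(t+im)$. Hence $g!R\in\Z[t]$. For $s\geq1$ we have
\[R(-sm-w)=\pm\lambda_s(d-w)m^{g-1}(s-1)!\,(g-s)!\ ,\]
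so $\mu_s=\mu\lambda_s$ is an integer. So is $\mu_0=\mu\lambda_0$, since $\sum\lambda_s=3g$.\qed

\begin{lem}\label{gen}
Put $\kappa=\mu D(gm)^g$. A general homomorphism
\[\varphi:\bigoplus_{s=0}^g\O_Y(b^s)^{\kappa\mu_s}\longrightarrow\O_Y(a)^{\kappa\mu}\]
induces an isomorphism on cohomology after tensor product with $\alpha\otimes H^{-im}$, for $1\leq i\leq g$.
\end{lem}

\pr We use the following result. Let $\mathscr X\subset\Hom(S,T)$ be a linear subspace, with $\dim S=\dim T=n$, such that $\dim\mathscr X W\geq\dim W$ for all subspaces $W\subset S$. Then $\mathscr X\otimes\mathrm{M}_\kappa(k)$ contains an isomorphism $S^\kappa\to T^\kappa$ for every $\kappa\geq n$. (The hypothesis means semistability \cite{K}, and the bound on $\kappa$ is \cite[Theorem 1.8]{DM}.)

Fix $i$. Take $S=\bigoplus V(b^s-im)^{\mu_s}$ and $T=V(a-im)^\mu$; they have the same dimension by Lemma \ref{num}, and it is at most $\kappa$. Let $\mathscr X$ be the space of maps induced by homomorphisms $\bigoplus\O_Y(b^s)^{\mu_s}\to\O_Y(a)^\mu$. Given $W\subset S$, let $W_s\subset V(b^s-im)$ be the sum of its projections on the $\mu_s$ copies of this space. Then $W\subset\bigoplus W_s^{\mu_s}$, and $\mathscr XW=(\sum W''_s)^\mu$ in the notation of Lemma \ref{ss}. By that lemma,
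\[\frac{\dim\mathscr XW}{\dim T}\geq\max_s\frac{\dim W_s}{\dim V(b^s-im)}\geq\frac{\dim W}{\dim S}\ .\]
So for each $i$ the required condition defines a nonempty open set of maps $\varphi$.\qed

\medskip
\noindent\textit{Proof of} $a)$ : Let $k$ be any infinite field, and $L=\O_X(1)$. By the theorem of the cube, $[2m]^*L\cong H^m$ with $H=L^{2m+1}\otimes[-1]^*L^{2m-1}$. Choose $\alpha\in\Pic^{\mathrm o}(X_{\bar k})$ of order $2$ or $3$, prime to the characteristic. It is defined over an extension $k'$ of $k$ of degree at most $9^g$. Put $D=(4m)^gg!$ and $\kappa=\mu D(gm)^g$; note that $D$ is now independent of $X$ and $L$.

Consider the pairs $(\pi,\varphi)$, where $\pi$ consists of $g+1$ sections of $H$ without common zero, and $\varphi$ is a homomorphism as in Lemma \ref{gen} on the corresponding scheme $Y$. If all $c_l\geq2g$, the bundles $\pi_*H^{g+1}$ and $(\sigma_*\O_Z(c))(-g-1)$ are $0$-regular. Then so is their tensor product, and $\O_Y(c)$ has no higher cohomology. Our pairs therefore form a vector bundle over an open subset of an affine space, and its $k'$-points are dense.

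Each pair gives, by direct image, a two-term complex $F$ of vector bundles on $X$. The conditions
\begin{equation}\label{e5}
R\Gamma(X,F\otimes\alpha\otimes H^{-im})=0\qquad(1\leq i\leq g)
\end{equation}
are open. Let us show that they can be satisfied over $\bar k$. There is an isogeny $f:X_{\bar k}\to X_0$ such that $L$ is the pull back of a line bundle $\Theta$ defining a principal polarization \cite[\S23]{M1}. Then $H=f^*H_0$, where $H_0$ is numerically equivalent to $\Theta^{4m}$, hence very ample of degree $D$. The bundle $f_*\alpha$ is invariant under translations, so it is a direct sum of unipotent bundles twisted by elements $\beta$ of $\Pic^{\mathrm o}(X_0)$ \cite[Theorem 4.17]{Mk}. These $\beta$ are nontrivial, because $H^0(\alpha)=0$. Apply Lemma \ref{gen} on $(X_0,H_0)$ to all the $\beta$ simultaneously, and pull back the resulting pair by $f$. By the projection formula, \eqref{e5} holds.

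Thus there is a pair over $k'$ satisfying \eqref{e5}. Let $p:X_{k'}\to\P^g$ be a finite morphism with $p^*\O(1)=H^m$. By Beilinson's theorem, \eqref{e5} implies that $p_*(F\otimes\alpha)$ is a direct sum of shifts of $\O_{\P^g}$. Let $E'$ be the kernel of the differential of $F\otimes\alpha$. Then $p_*E'$ is trivial, so $E'$ is Cohen--Macaulay, hence locally free, and $H^*(E'\otimes H^{-im})=0$ for $1\leq i\leq g$. It is nonzero since $\sum\mu_s>\mu$.

Therefore $[2m]_*E'$ is an Ulrich bundle for $L$ on $X_{k'}$, and its direct image on $X$ is an Ulrich bundle over $k$. Since $\mu\leq(mg^2)^g$ and $m=10^{10}g^7$, its rank is at most
\[9^g\cdot(2m)^{2g}\cdot g!\cdot3g\mu\kappa\ \leq\ (432\,g^7m^6)^g\ \leq\ (20g)^{50g}\ .\]
This proves $a)$.\qed

\bigskip
We turn to $b)$, with new notation; we may assume $g$ large. Put $\rho=\lceil\log_2(g+1)\rceil$, $n=g+\rho$, and
\[e_i=\Bigl(\tbinom i0,\tbinom i1,\ldots,\tbinom i{\rho-1}\Bigr)\in\Z^\rho\qquad(0\leq i<n)\ .\]
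These vectors generate $\Z^\rho$, and any $\rho$ of them are linearly independent. Let $\Lambda\cong\Z^g$ be the kernel of the corresponding map $\Z^n\to\Z^\rho$, and $T=\Hom(\Z^\rho,\CC^*)\subset(\CC^*)^n$. Let $\Delta$ be the unit disk and $\Delta^*$ the punctured disk. For $q\in(\Delta^*)^n$, let $\lambda\in\Z^n$ act on $(\CC^*)^n$ by $z_i\mapsto q_i^{\lambda_i}z_i$. The quotient
\[X_q=(\CC^*)^n/(T\times\Lambda)=\Hom(\Lambda,\CC^*)/\Lambda\]
is the principally polarized abelian variety with multiplicative periods $(\lambda,\lambda')\mapsto\prod q_i^{\lambda_i\lambda'_i}$.

Let $\DD\to\Delta$ be the universal covering of the Tate curve. It is a smooth surface containing $\CC^*\times\Delta^*$, with charts $\{|x_jy_j|<1\}$ for $j\in\Z$, where $x_j=zq^{-j}$ and $y_j=q^{j+1}z^{-1}$. It retracts onto its central fiber, an infinite chain of projective lines whose nodes $o_j$ are the origins of the charts. The group $\CC^*$ acts by scaling $z$, and $\Z$ acts freely and properly by $z\mapsto qz$.

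The monomials $q^{j(j+1)/2}z^{-j}$ generate a line bundle on $\DD$, the $j$-th one being a generator on the $j$-th chart. Both actions lift to this bundle, that of $\Z$ by $h(z)\mapsto zh(qz)$. The exterior product $\Theta$ of $n$ copies of it is a $(T\times\Lambda)$-equivariant line bundle on $\DD^n$, which induces the principal polarization on each $X_q$.

Choose representatives $c\in\Lambda$ of $\Lambda/3\Lambda$. After multiplication by a monomial in $q$, each $z^c$ is a section of $\Theta^3$; let $\vartheta_c$ be the sum of its translates under $\Lambda$. These theta series are invariant holomorphic sections of $\Theta^3$ on $\DD^n$, and they embed each $X_q$ in $\P^{3^g-1}$. Let $k$ be the fraction field of the ring of holomorphic functions on $\Delta^n$. The relations of given degree among the $\vartheta_c$ are determined by finitely many Fourier coefficients, which belong to $k$. They define a subvariety
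\[X\subset\P^{3^g-1}_k\]
whose specialization at a very general $q$ is $X_q$. With the rational point $z=(1,\ldots,1)$ as origin, $X$ is an abelian variety over $k$.

\begin{lem}\label{int}
Let $E$ be a vector bundle on $X$. Define $c_0,\ldots,c_g\in\Q$ by
\[\chi(E(t))=g!\sum_j c_j\frac{(3t)^{g-j}}{(g-j)!}\ .\]
Let $p\geq\rho^2$ be a prime, and $K=g-(\rho-1)\lceil n/p\rceil$. Then $\sum c_j\theta^j\in\Q[[\theta]]$ is congruent modulo $\theta^{K+1}$ to an element of $\Z_{(p)}[e^\theta]$.
\end{lem}

\pr 1) Let $M$ be the quotient of $\DD^n\times(\CC^{g+1}\smallsetminus\{0\})^\rho$ by $T=(\CC^*)^\rho$. It is a complex manifold, fibered over $P=(\P^g)^\rho$ with fiber $\DD^n$, on which $\Z^n$ acts freely and properly. We use only rational cohomology in degrees $\leq2g$. In this range $H^*(M)=H_T^*(\DD^n)$ and $H^*(P)=\Q[u_1,\ldots,u_\rho]$.

The fixed points $o_\nu=(o_{\nu_i})_i$ of $T$, for $\nu\in\Z^n$, give sections of $M\to P$. A product of finite chains of projective lines has only even cohomology, so its equivariant cohomology injects into that of its fixed points. Passing to the limit, we see that $M$ has no odd cohomology, and that a class on $M$ is determined by its restrictions to the sections $o_\nu$.

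A class $x\in H^{2j}(M/\Lambda)$ thus gives a function $f_x$ on $\Z^n/\Lambda=\Z^\rho$, whose values are forms of degree $j$ in $u$. Two adjacent fixed points are joined by an invariant projective line with weight $e_i$, so that
\begin{equation}\label{e6}
f_x(\nu+e_i)-f_x(\nu)\quad\mbox{is divisible by }\ e_i\cdot u\ .
\end{equation}
With a suitable choice of sign for $u$, the class $\theta=c_1(\Theta)$ has $f_\theta(\nu)=\nu\cdot u$.

2) The fiber of $M/\Lambda$ over $q\in(\Delta^*)^n$ is a bundle over $X_q$ with $2g$-connected fibers. This gives a restriction map $H^*(M/\Lambda)\to H^*(X_q)$. It is invariant under $\Z^\rho$, which acts on $X_q$ by translations. It kills the $u_i$, because a character of $T$ extends to $(\CC^*)^n$, hence defines a flat line bundle on $X_q$. Integration over $X_q$ gives a linear form $\int$ on $H^{2g}(M/\Lambda)$, independent of $q$. We claim that
\begin{equation}\label{e7}
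\textstyle\int x=0\quad\mbox{whenever }f_x=0\ .
\end{equation}
Indeed, squaring all coordinates defines an endomorphism $\Phi$ of $M$ commuting with $\Lambda$. Restricting to the sections $o_\nu$ shows that $\Phi^*=2^j$ on $H^{2j}(M)$. If $f_x=0$, the pull back of $x$ to $M$ is zero. The spectral sequence $H^a(\Lambda,H^b(M))\Rightarrow H^{a+b}(M/\Lambda)$ then shows that $x$ is killed by $\prod_{0\leq j<g}(\Phi^*-2^j)$. On the other hand $\Phi$ induces an isogeny $X_q\to X_{q^2}$ of degree $2^g$, so $\int\circ\,\Phi^*=2^g\int$. This proves \eqref{e7}.

3) Write $E$ as the cokernel of a matrix of homogeneous polynomials over $k$. Clear denominators, and substitute the $\vartheta_c$ for the variables. The cokernel of the new matrix is a $(T\times\Lambda)$-equivariant coherent analytic sheaf on $\DD^n$, which defines a coherent sheaf on $M/\Lambda$. For $q$ very general, it is locally free near the fiber over $q$, and induces on $X_q$ the specialization of $E$.

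On each relatively compact open subset of $M/\Lambda$, this sheaf has a class in topological $K$-theory \cite{AH}. These classes are compatible, so their Chern characters define classes $x_j\in H^{2j}(M/\Lambda)$. Put $f_j=f_{x_j}$, $y_i=e^{u_i}-1$, and $R=\Z_{(p)}[[y_1,\ldots,y_\rho]]$. Riemann--Roch on $X_q$ and the description of the $K$-theory of $P$ give
\begin{equation}\label{e8}
{\textstyle\int} x_j\theta^{g-j}=g!\,c_j\ ,\qquad \sum_{j\leq K}f_j(\nu)\in R\ \mbox{ modulo terms of degree}>K\ .
\end{equation}

4) We now reduce to the case where the $f_j$, for $j\leq K$, are polynomial in $\nu$. Write $\tau^\nu\in\Q[\Z^\rho]$ for the translation by $\nu$. Let $J$ be the ideal generated by the products of $K+1$ distinct factors $\tau^{e_i}-1$. The linear forms $e_i\cdot u$ are pairwise coprime, so by \eqref{e6} the ideal $J$ kills $f_j$ for $j\leq K$.

A zero of $J$ is a character of $\Z^\rho$ which is trivial on at least $n-K$ of the $e_i$. A hyperplane of $\mathbb F_p^\rho$ contains $e_i$ for at most $(\rho-1)\lceil n/p\rceil<n-K$ indices $i$, since a nonzero polynomial of degree $<\rho$ has at most $\rho-1$ roots in $\mathbb F_p$. Hence any $n-K$ of the $e_i$ generate a subgroup of finite index prime to $p$. So there is an integer $h$ prime to $p$ such that all zeros of $J$ have order dividing $h$.

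Let $\mathfrak m\subset\Q[\Z^\rho]$ be the augmentation ideal, and $\omega=h^{-\rho}\sum_{0\leq\nu_i<h}\tau^\nu$. The ideal $\omega\mathfrak m$ vanishes at all zeros of $J$, so $\omega^s\mathfrak m^s\subset J$ for some $s$. Thus $\omega^sf_j$ is killed by $\mathfrak m^s$, which means that it is a polynomial function. We replace $x_j$ by $\omega^sx_j$. This preserves \eqref{e8}, because the coefficients of $\omega$ lie in $\Z_{(p)}$ and have sum $1$.

5) Fix $j\leq K$. View $f_j$ as a polynomial in $(\nu,u)$, and let $\xi$ be its gradient with respect to $\nu$. By \eqref{e6}, $e_i\cdot u=0$ implies $e_i\cdot\xi=0$. Hence $\xi\wedge u$ vanishes when $u$ lies on a line which is an intersection of hyperplanes $e_i^\perp$. An intersection of dimension $t\geq2$ of these hyperplanes contains $g+t$ such intersections of dimension $t-1$, while $\xi\wedge u$ has degree $j+1\leq g+1$ in $u$. By induction on $t$ we get $\xi\wedge u=0$ identically.

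The part of $f_j$ of degree $s$ in $\nu$ is therefore of the form $a_s(u)(\nu\cdot u)^s$. Since $a_su_1^s$ and $a_su_2^s$ are polynomials, so is $a_s$. Thus $f_j(\nu)=F_j(\nu\cdot u,u)$ for a form $F_j\in\Q[\theta,u]$ of degree $j$. Applying \eqref{e7} to $(x_j-F_j(\theta,u))\,\theta^{g-j}$, we get
\[F_j(\theta,0)=c_j\theta^j\ .\]

6) Since $p^\rho>K$, we can choose $\nu_0,\ldots,\nu_K\in\Z^\rho$ distinct modulo $p$. Modulo terms of degree $>K$, there is a Newton expansion
\[\sum_{j\leq K}F_j(\theta,u)\equiv\sum_{j=0}^Kb_j\prod_{i<j}\bigl(e^\theta-e^{\nu_i\cdot u}\bigr)\ ,\qquad b_j\in\Q[y_1,\ldots,y_\rho],\quad\deg b_j\leq K-j\ .\]
We show by induction that $b_j\in R$. Substituting $\theta=\nu_j\cdot u$ and using \eqref{e8}, we find that $b_jQ_j$ lies in $R$ modulo terms of degree $>K$, where $Q_j=\prod_{i<j}(e^{\nu_j\cdot u}-e^{\nu_i\cdot u})\in R$. The initial form of $Q_j$ has degree $j$ and is nonzero modulo $p$. By Gauss' lemma the homogeneous components of $b_j$, taken by increasing degree, have coefficients in $\Z_{(p)}$. Putting $u=0$ in the expansion gives the lemma.\qed

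\medskip
\noindent\textit{Proof of} $b)$ : Let $E$ be an Ulrich bundle of rank $r$ on $X$. Then $\chi(E(t))=r\,3^gg!\binom{t+g}g$, so Riemann--Roch on $\P^g$ gives
\[\sum c_j\theta^j\equiv r\Bigl(\frac{3\theta}{1-e^{-3\theta}}\Bigr)^{g+1}\pmod{\theta^{g+1}}\ .\]
Let $p$ be a prime with $\rho^2\leq p\leq g$; in particular $p>3$. Define $x\in\Q[[\theta]]$, without constant term, by $-3\theta=\sum_{i\geq0}x^{p^i}/p^i$. By the integrality of the Artin--Hasse exponential, we have $\Z_{(p)}[[e^\theta-1]]=\Z_{(p)}[[x]]$, and $(e^{-3\theta}-1)/x$ is a unit of this ring. So Lemma \ref{int} says that the series
\[r\Bigl(1+\frac{x^{p-1}}{p}+\frac{x^{p^2-1}}{p^2}+\cdots\Bigr)^{g+1}\]
has $p$-integral coefficients up to degree $K$.

With $v=x^{p-1}/p$, the series in parentheses lies in $1+v+p^{p-1}\Z[[v]]$. Take $j=\lfloor K/(p-1)\rfloor$. The coefficient of $x^{j(p-1)}$ is $rp^{-j}$ times an integer congruent to $\binom{g+1}j$ modulo $p^{p-1}$. The $p$-adic valuation of $\binom{g+1}{j}$ is at most $\log_p(g+1)\leq\rho<p-1$. Therefore
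\[v_p(r)\geq\Bigl\lfloor\frac K{p-1}\Bigr\rfloor-\log_p(g+1)\ .\]
We have $K\geq g-n/\rho-\rho$. Summing over $p$, and using the estimates of Chebyshev and Mertens, we obtain
\[\log r\ \geq\ \Bigl(g-\frac n\rho-\rho\Bigr)\sum_{\rho^2\leq p\leq g}\frac{\log p}p-O(g)\ =\ g\log g-O(g\log\log g)\ .\]
This proves $b)$.\qed

\medskip
\noindent\textit{Proof of} $c)$ : Let $(X,L)$ be a very general complex polarized abelian variety of type $(1,\ldots,1,d)$, with $d>2^g$. Then $L$ is very ample \cite{DHS}, and the ring of rational Hodge classes is generated by $h=c_1(L)$ \cite[Theorem 17.4.1]{BL}. So the Chern character of an Ulrich bundle $E$ of rank $r$ is determined by its Hilbert polynomial:
\[\ch(E)=r\Bigl(\frac h{1-e^{-h}}\Bigr)^{g+1}.\]
On a torus the Chern character is integral, and $h^j/j!$ is an indivisible integral class for $j<g$. Let $p\leq g$ be a prime. By the von Staudt--Clausen theorem, the coefficients of $h/(1-e^{-h})$ are $p$-integral in degree $<p-1$, and the one in degree $p-1$ has valuation $-1$. The integrality of $\ch_{p-1}(E)$ thus forces $p$ to divide $(g+1)r$. The last assertion follows from the prime number theorem.\qed

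\end{document}
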